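\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\KHI}{KHI}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}

\title{Floer minimal knots and the bypass exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Xie and Zhang proved, under a hypothesis on the fundamental group, that an instanton Floer minimal knot in a balanced sutured manifold with non-zero instanton homology lies in a closed connected summand. We give a short proof, which only requires the knot to be rationally null-homologous relative to the boundary. It consists of a dimension count in a bypass exact triangle and an induction on the number of disjoint closed incompressible surfaces in the knot exterior.
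\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\ga)$ be a balanced sutured manifold, and let $K$ be a knot in its interior with $[K]=0\in H_1(M,\partial M;\bQ)$. Write $X=M\backslash N(K)$, and let $\Ga_\mu\subset\partial N(K)$ consist of two meridians with opposite orientations. We abbreviate $\dim_\bC\SHI$ to $d$. Work of Li and Ye \cite[Proposition 3.14]{LY1} gives
\begin{equation}\label{eq_ineq}
d(X,\ga\cup\Ga_\mu)\ge 2\cdot d(M,\ga).
\end{equation}
For link exteriors in $S^3$, the case of equality in the Heegaard Floer version of \eqref{eq_ineq} was investigated by Ni \cite{Ni} and Kim \cite{Kim}. For instanton homology it was investigated by Li, Xie and Zhang \cite{LXZ}, whose terminology we follow.

\begin{defn}
A knot $K$ as above is \emph{instanton Floer minimal} if equality holds in \eqref{eq_ineq}.
\end{defn}

The purpose of this paper is to give a short proof of the following theorem.

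\begin{thm}\label{thm_main}
Suppose $(M,\ga)$ is a connected balanced sutured manifold with $\SHI(M,\ga)\neq0$, and $K\subset M$ is a knot with $[K]=0\in H_1(M,\partial M;\bQ)$. If $K$ is instanton Floer minimal, then it lies in a closed connected summand of $M$. Thus, if
\begin{equation}\label{eq_sum}
M\cong M_1\#\cdots\#M_k\#Y,
\end{equation}
where each $M_i$ is irreducible with non-empty boundary and $Y$ is closed, then the summing spheres can be chosen so that $K\subset Y$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.4]{LXZ} with a weaker hypothesis. There $K$ is assumed to be trivial in the quotient of $\pi_1(M)$ by the normal closure of the sutures, which implies $[K]=0\in H_1(M,\partial M;\bQ)$. The spheres realizing \eqref{eq_sum} need not be unique up to isotopy. The proof in \cite{LXZ}, like ours, places $K$ in $Y$ for a suitable choice of them.
\end{rem}

The other two theorems of \cite{LXZ} follow, the first again without the hypothesis on $\pi_1$.

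\begin{cor}\label{cor_taut}
Suppose $(M,\ga)$ is a connected sum of one or more connected taut balanced sutured manifolds. A knot $K$ with $[K]=0\in H_1(M,\partial M;\bQ)$ is instanton Floer minimal exactly when it bounds a disk in $M$.
\end{cor}

\begin{cor}\label{cor_link}
For a link $L\subset S^3$ and a knot $K$ disjoint from it, the equality $\dim_\bC\KHI(L\cup K)=2\cdot\dim_\bC\KHI(L)$ holds exactly when $K$ bounds a disk disjoint from $L$.
\end{cor}

The proof in \cite{LXZ} uses singular instanton homology for tangles, a module structure on it, local coefficients, the unoriented skein triangle, and a version of Scharlemann's sutured hierarchy \cite{Sch} relative to $K$. Binns \cite{Bin} later proved the analogue of Theorem \ref{thm_main} for $\SFH$ over $\bZ/2$, under the same homological hypothesis as ours. He combines that hierarchy with a spectral sequence compatible with the $\mathrm{spin}^c$ gradings. A recent preprint \cite{Iso} announces an isomorphism between $\SHI$ and $\SFH$, which together with a version of Binns's theorem over $\bC$ would give another route to Theorem \ref{thm_main}. We use none of these results.

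We keep the plan of \cite{LXZ} and \cite{Bin}, which goes back to Gabai \cite{Ga2}: decompose $X$ away from $K$ until some surface meets $\partial N(K)$ in meridians. Both halves of the argument are then simplified.

On the Floer-theoretic side we only count dimensions in one exact triangle. Let $d_s$ be the dimension of $\SHI$ for $X$ with two sutures of slope $s$ on $\partial N(K)$. Li and Ye obtain \eqref{eq_ineq} from
\[
2\cdot d(M,\ga)=d_{\lambda+\mu}-d_\lambda\le d_\mu,
\]
where $\lambda$ is a suitable longitude and the inequality comes from a bypass triangle. We show that this inequality is strict when $X$ is taut (Theorem \ref{thm_strict}). The device of counting dimensions in a single grading of a bypass triangle also appears in \cite{BLY}.

On the topological side we need no relative hierarchy theorem. The complexities of Gabai \cite{Ga1} and Scharlemann \cite{Sch} begin with a count of closed incompressible surfaces and continue with finer terms. We choose the decomposing surface so that such a count drops by itself, and the process then stops by Kneser--Haken finiteness (Proposition \ref{prop_surface}). Ordinary hierarchies enter only through the non-vanishing theorem of Kronheimer and Mrowka, which we quote.

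Section \ref{sec_prelim} states the results we quote and constructs the decomposing surface. Theorem \ref{thm_main} and its corollaries are proved in Section \ref{subsec_proofs}.

\section{Sutured manifolds and bypasses}\label{sec_prelim}

\subsection{Sutured manifolds with a distinguished torus}

All manifolds are compact and oriented. We use the definitions of \cite{Ga1}, writing $\ga$ for the oriented suture curves and $A(\ga)$ for their annular neighborhood. A sutured manifold $(N,\ga)$ is \emph{taut} if $N$ is irreducible and the surfaces $R_\pm(\ga)$ are incompressible and minimize the Thurston norm $x$ in their homology classes relative to the sutures. It is \emph{balanced} if $N$ has no closed component, every component of $\partial N$ contains a suture curve, and $\chi(R_+(\ga))=\chi(R_-(\ga))$.

In a decomposition along a surface $S$, the two copies $S_\pm$ of $S$ are added to $R_\pm$. By definition, $S$ meets a toroidal suture in parallel, coherently oriented essential circles, and the annuli between these circles become annular sutures. We call $S$ \emph{good} if it has no closed components and each component of $\partial S$ either crosses a suture curve or lies on a toroidal suture. Decomposing a balanced sutured manifold along a good surface gives a balanced sutured manifold.

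\begin{defn}
Suppose $X$ is a connected $3$--manifold and $P$ is a torus component of $\partial X$ with $P\neq\partial X$. For a slope $s$ on $P$, let $\Ga_s$ consist of two oppositely oriented curves of slope $s$. Given sutures $\ga$ on $\partial X\backslash P$, we call $(X,\ga,P)$ a \emph{balanced triple} if $(X,\ga\cup\Ga_s)$ is balanced, a condition independent of $s$. A balanced triple is \emph{taut} if $(X,\ga\cup P)$ is taut, where $P$ is regarded as a toroidal suture.
\end{defn}

If $X$ is irreducible, then $P$ is incompressible, because $X$ is not a solid torus.

\begin{lem}\label{lem_triple}
A balanced triple $(X,\ga,P)$ is taut if $(X,\ga\cup\Ga_s)$ is taut for some $s$.
\end{lem}

\begin{proof}
Only the condition on the norm needs checking. Let $F$ represent $[R_\pm(\ga)]$ in $H_2(X,A(\ga)\cup P)$. Then $\partial F\cap P$ is null-homologous in $P$, so it can be closed up with disks and annuli near $P$. Since $P$ is incompressible, this does not increase the norm. Adding copies of $\pm P$ and the annulus $R_\pm(\Ga_s)$, all of norm zero, gives a representative of $[R_\pm(\ga\cup\Ga_s)]$. Hence $x(F)\ge x(R_\pm(\ga))$.
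\end{proof}

\subsection{Decompositions and the Haken number}

We quote three facts about a single decomposition.

\begin{thm}[Gabai, Juh\'asz]\label{thm_gabai}
Let $(N,\ga)$ be a connected sutured manifold, possibly with toroidal sutures.
\begin{enumerate}
\item \textup{\cite[Lemma 0.7]{Ga2}} If $(N,\ga)$ is taut, then each non-zero class in $H^1(N;\bZ)$ is dual to a groomed surface whose decomposition is taut. Being groomed implies that, in each component of $R(\ga)$, the closed boundary curves of the surface are parallel, coherently oriented and non-separating.
\item \textup{\cite[Lemma 0.4]{Ga2}} If $(N,\ga)$ has an annular suture and some decomposition of it is taut, then $(N,\ga)$ is taut.
\item \textup{\cite[Lemma 4.5]{Juh}} If $R(\ga)$ has no closed components, then a groomed surface without closed components is isotopic to a good surface giving the same decomposition.
\end{enumerate}
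\end{thm}

Part (3) is stated in \cite{Juh} for balanced sutured manifolds. Its proof consists of finger moves across the annular sutures, and toroidal sutures play no role.

For an irreducible $3$--manifold $X$, let the \emph{Haken number} $h(X)$ be the largest size of a family of disjoint, pairwise non-parallel, closed connected incompressible surfaces of positive genus in the interior of $X$. It is finite by the Kneser--Haken theorem \cite[Theorem III.20]{Jac}.

\begin{prop}\label{prop_surface}
Suppose $(X,\ga,P)$ is a taut triple and $\mu$ is a slope on $P$. Then there is a good, connected, non-separating surface $S$ that decomposes $(X,\ga\cup P)$ into a taut sutured manifold $X'$, such that either
\begin{enumerate}
\item[(a)] $S\cap P$ is a non-empty union of coherently oriented curves of slope $\mu$, or
\item[(b)] $S\cap P=\emptyset$ and $h(X')<h(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
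Cut $X$ along a collection $\mathcal D$ of disjoint compressing disks for $\partial X$ so that the result has incompressible boundary. These disks miss $P$. Let $C$ be the piece containing $P$. It is irreducible and $\partial C\neq P$, so $\partial C$ has at least two components, none of them a sphere. The rank of $H^1(C)\to H^1(\partial C)$ equals the sum of the genera of these components, and so is at least $2$. Hence there is $\alpha\in H^1(C;\bZ)$ with
\[
\alpha(\mu)=0,\qquad \alpha|_{\partial C}\neq0 .
\]
Since $X$ is recovered from the pieces by attaching $1$--handles, $\alpha$ extends over $X$.

Let $\Sigma$ be a surface dual to $\alpha$ given by Theorem \ref{thm_gabai}(1). Choose a component $S$ of $\Sigma$ whose dual class $\alpha_S$ is non-zero on $\partial C$. Then $S$ is non-separating. It is not closed, because every class in $H_2(X)$ is carried by the interiors of the pieces and so has zero intersection with all loops in $\partial C$. The decomposition along $\Sigma$ factors through the decomposition along $S$, so the latter is taut by Theorem \ref{thm_gabai}(2). By Theorem \ref{thm_gabai}(3) we may assume that $S$ is good. The curves $\Sigma\cap P$ are coherently oriented and $\alpha(\mu)=0$, so (a) holds if $S$ meets $P$.

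Assume $S\cap P=\emptyset$, and let $\ga'$ denote the new suture curves. We first check that $S$ is incompressible. If a curve in the interior of $S_\pm$ bounds a disk in $X'$, then by tautness it bounds a disk $E\subset R(\ga')$. Since $S$ is good, each component of $\partial S_\pm$ meets $A(\ga')$. It also misses $\partial E$, so it misses $E$. Thus $E\subset S_\pm$, as required.

Let $G_1,\dots,G_n\subset X'$ be a family realizing $h(X')$. These surfaces are incompressible in $X$, because $S$ is. No two are parallel in $X$: a product region between them would miss $S$, which is connected and meets $\partial X$, and would therefore lie in $X'$.

Now let $F$ be a component of $\partial C$ on which $\alpha_S$ is non-zero. It is incompressible in $X$, since $\pi_1(F)\to\pi_1(C)\to\pi_1(X)$ are both injective. By the usual innermost disk argument in the irreducible manifold $X$, we can isotope $G_1\cup\dots\cup G_n$ off $\mathcal D$. It then misses a copy of $F$ pushed slightly into $C$. This copy is parallel to no $G_i$, because $\alpha_S$ vanishes on each $G_i$ and not on $F$. Hence $h(X)\ge n+1$.
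\end{proof}

\subsection{Sutured instanton homology}

For a connected manifold $N$, closed or sutured, let $N(1)$ be the complement of a ball, with one suture added on the new boundary sphere. We omit the sutures from the notation when they are clear.

\begin{thm}[{\cite[Section 7]{KM}, \cite[Proposition 4.15]{Li1}}]\label{thm_basic}
Let $(N,\ga)$ be a connected balanced sutured manifold.
\begin{enumerate}
\item $d(-N,-\ga)=d(N,\ga)$ and $d(N(1))=2\cdot d(N,\ga)$.
\item If $N$ is irreducible, then $d(N,\ga)\neq0$ if and only if $(N,\ga)$ is taut.
\item Suppose $N=N_1\#N_2$ with $\partial N_1\neq\emptyset$. If $N_1$ is balanced, then $d(N)=d(N_1)\cdot d(N_2(1))$. Otherwise $d(N)=0$.
\end{enumerate}
\end{thm}

For (3), note that $N$ decomposes along a product disk into $N_1\sqcup N_2(1)$, and that the two manifolds have a common closure. The first assertion is then the K\"unneth formula. The second is the adjunction inequality: using $R_-$ in place of $R_+$ on one of the two components gives a surface homologous to the distinguished surface of the closure, but of smaller genus.

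Three sutures $\ga_1,\ga_2,\ga_3$ on $\partial N$ form a \emph{bypass triple} in a disk $D\subset\partial N$ if they agree outside $D$, and inside $D$ they are the three ways of joining six boundary points by three parallel arcs. The next statement combines the bypass triangle of Baldwin and Sivek \cite[Theorem 1.20]{BS} with the surface grading of Li \cite{Li2}. See \cite[Section 2.1 and Proposition 2.16]{LY2}.

\begin{thm}\label{thm_bypass}
Suppose $\ga_1,\ga_2,\ga_3$ are balanced sutures on $N$ forming a bypass triple in $D$. Let $S$ be a good surface disjoint from $D$ such that $\frac12|S\cap\ga_j|-\chi(S)$ is even, and let $(N',\ga_j')$ be the decomposition of $(N,\ga_j)$ along $S$. Then there are gradings
\[
\SHI(-N,-\ga_j)=\bigoplus_{i\in\bZ}V_{j,i}
\]
such that $V_{1,i},V_{2,i},V_{3,i}$ fit into an exact triangle for each $i$. Moreover, there is an extremal degree $i_0$, independent of $j$, with $V_{j,i_0}\cong\SHI(-N',-\ga_j')$.
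\end{thm}

\begin{cor}\label{cor_defect}
In this situation, with or without the parity assumption,
\[
d(N,\ga_1)+d(N,\ga_2)-d(N,\ga_3)\ \ge\ d(N',\ga_1')+d(N',\ga_2')-d(N',\ga_3').
\]
\end{cor}

\begin{proof}
A positive stabilization of $S$ away from $D$ changes the parity and leaves the three decompositions unchanged \cite[Lemma 3.2]{Li2}, so we may apply Theorem \ref{thm_bypass}. By exactness, each integer $\dim V_{1,i}+\dim V_{2,i}-\dim V_{3,i}$ is non-negative. The left side is their sum, and the right side is the term with $i=i_0$.
\end{proof}

\section{Bypass triangles and Floer minimal knots}

For a balanced triple $(X,\ga,P)$ and a slope $s$ on $P$, write $d_s(X)=d(X,\ga\cup\Ga_s)$.

\subsection{Tautness and the bypass triangle}

\begin{thm}\label{thm_strict}
If $(X,\ga,P)$ is a taut triple and $\mu,\lambda$ is any basis of $H_1(P;\bZ)$, then
\[
\delta(X):=d_\lambda(X)+d_\mu(X)-d_{\lambda+\mu}(X)>0 .
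\]
\end{thm}

\begin{proof}
We use induction on $h(X)$. Let $S$ and $X'$ be given by Proposition \ref{prop_surface}, and let $\ga'$ be the suture curves of $X'$. Choose an annulus $A\subset P\backslash S$ with core $\mu$. Place $\Ga_\lambda$ so that it crosses each component of $S\cap P$ twice and meets $A$ in two spanning arcs.

Identify $A$ with $(\bR/2\bZ)\times[0,1]$ so that these arcs are $\{0,1\}\times[0,1]$. The arc $\eta(t)=(2t,(1+t)/3)$, $0\le t\le1$, spirals once around $A$ and meets $\Ga_\lambda$ three times. A disk neighborhood $D$ of $\eta$ therefore determines a bypass triple containing $\Ga_\lambda$, shown in Figure \ref{fig_bypass}.

One of the two new sutures is the image of $\Ga_\lambda$ under a Dehn twist along $\mu$. We choose the direction of the circle coordinate so that it is $\Ga_{\lambda+\mu}$. The other meets $A$ in a core circle and two arcs, which cut off half-disks along $[1,2]\times\{1\}$ and $[0,1]\times\{0\}$. It is isotopic in $P$ to $\Ga_\mu$. We are still free to choose which spanning arc has circle coordinate $0$. We do this so that the upper half-disk lies in $R_+$, and the lower one then lies in $R_-$.

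\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw (0,0)--(4,0) (0,2)--(4,2);
\draw[dotted] (0,0)--(0,2) (4,0)--(4,2);
\draw[red,very thick] (1,0)--(1,2) (3,0)--(3,2);
\draw[blue,dashed,thick] (1,0.667)--(4,1.167) (0,1.167)--(1,1.333);
\node[blue] at (2,1.1) {$\eta$};
\node at (0.5,0.4) {$+$}; \node at (2,0.4) {$-$}; \node at (3.5,0.4) {$+$};
\node at (2,-0.5) {$\Ga_\lambda$};
\end{scope}
\begin{scope}[xshift=4.8cm]
\draw (0,0)--(4,0) (0,2)--(4,2);
\draw[dotted] (0,0)--(0,2) (4,0)--(4,2);
\draw[red,very thick] (1,0)--(4,1.5) (0,1.5)--(1,2) (3,0)--(4,0.5) (0,0.5)--(3,2);
\node at (2,1) {$+$}; \node at (3,0.5) {$-$}; \node at (1,1.5) {$-$};
\node at (2,-0.5) {$\Ga_{\lambda+\mu}$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw (0,0)--(4,0) (0,2)--(4,2);
\draw[dotted] (0,0)--(0,2) (4,0)--(4,2);
\draw[red,very thick] (0,1)--(4,1);
\draw[red,very thick] (1,0) to[out=90,in=180] (2,0.6) to[out=0,in=90] (3,0);
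\draw[red,very thick] (3,2) to[out=-90,in=180] (4,1.4);
\draw[red,very thick] (0,1.4) to[out=0,in=-90] (1,2);
\node at (0.4,1.75) {$+$}; \node at (3.6,1.75) {$+$};
\node at (2,1.5) {$-$}; \node at (0.5,0.5) {$+$}; \node at (2,0.27) {$-$};
\node at (2,-0.5) {$\Ga_\mu$};
\end{scope}
\end{tikzpicture}
\caption{The bypass triple in $A$, with the dotted sides identified. In Case (a), $S_+$ is attached along the top and $S_-$ along the bottom.}
\label{fig_bypass}
\end{figure}

The surface $S$ misses $D$ and is good for all three sutures, so Corollary \ref{cor_defect} applies. We consider the two cases of Proposition \ref{prop_surface}.

\smallskip\noindent
\textbf{Case (a).} The curves $S\cap P$ cut $P$ into annuli. As they are coherently oriented, each annulus has one end on $S_+$ and the other on $S_-$. We take the coordinates above so that the top of $A$ faces $S_+$.

Consider an annulus that the sutures cross in two spanning arcs. After the decomposition, its positive rectangle merges with $S_+$ and its negative rectangle merges with $S_-$. This leaves a single suture parallel to the core, however the arcs are twisted. Hence both $(X,\ga\cup\Ga_\lambda)$ and $(X,\ga\cup\Ga_{\lambda+\mu})$ decompose to $(X',\ga')$.

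For $\Ga_\mu$, the upper half-disk merges with $S_+$ and the lower one with $S_-$, so the annulus containing $A$ carries three sutures parallel to its core. The result is $(X',\ga'')$, where $\ga''$ is obtained from $\ga'$ by replacing one suture with three parallel copies.

The sutured manifold $(X',\ga'')$ is taut. Indeed, $R_\pm(\ga'')$ is the union of $R_\pm(\ga')$ and an annulus with core $\mu$, and this annulus is incompressible because $P$ is incompressible in $X$. We may assume that $A(\ga')$ contains $A(\ga'')$ and the two new annuli. Any representative of $[R_\pm(\ga'')]$ is then a representative of $[R_\pm(\ga')]$, so its norm is at least $x(R_\pm(\ga'))=x(R_\pm(\ga''))$. By Corollary \ref{cor_defect} and Theorem \ref{thm_basic}(2),
\[
\delta(X)\ \ge\ d(X',\ga')+d(X',\ga'')-d(X',\ga')\ =\ d(X',\ga'')\ >\ 0 .
\]

\smallskip\noindent
\textbf{Case (b).} Here $(X',\ga',P)$ is a taut triple with $h(X')<h(X)$, and $S$ decomposes $(X,\ga\cup\Ga_s)$ into $(X',\ga'\cup\Ga_s)$ for every $s$. Corollary \ref{cor_defect} and the induction hypothesis give $\delta(X)\ge\delta(X')>0$.
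\end{proof}

\subsection{Floer minimality and the bypass triangle}

The homological hypothesis on $K$ is used only in the following fact, which is the first half of Li and Ye's proof of \eqref{eq_ineq}.

\begin{prop}[Li--Ye]\label{prop_LY}
Suppose $(M,\ga)$ is a connected balanced sutured manifold and $K$ is a knot with $[K]=0\in H_1(M,\partial M;\bQ)$. Let $X$ be its exterior. Then there is a basis $\mu,\lambda$ of $H_1(\partial N(K);\bZ)$, with $\mu$ a meridian, such that
\[
d_{\lambda+\mu}(X)-d_\lambda(X)=2\cdot d(M,\ga).
\]
\end{prop}

\begin{proof}
Remove a small ball centered on $K$. The rest of $K$ is a rationally null-homologous vertical arc in $M(1)$ with exterior $X$. By \cite[Lemmas 3.21 and 3.22]{LY1}, restated in \cite[Lemma 2.1]{BLY}, there are exact triangles
\[
\SHI(-M(1))\xrightarrow{G_n}\SHI(-X,-(\ga\cup\Ga_{\lambda_n}))\to\SHI(-X,-(\ga\cup\Ga_{\lambda_{n+1}}))\to\SHI(-M(1)),
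\]
where the $\lambda_n=\lambda_0+n\mu$ are longitudes, and $G_n=0$ for large $n$. Take $\lambda=\lambda_n$ for such an $n$ and apply Theorem \ref{thm_basic}(1).
\end{proof}

\subsection{Proofs of the theorem and its corollaries}\label{subsec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $P=\partial N(K)$. By hypothesis $d_\mu(X)=2\cdot d(M,\ga)\neq0$, so Proposition \ref{prop_LY} gives a basis $\mu,\lambda$ with $\delta(X)=0$. Write $X=X_0\#Z$, where $X_0$ is the prime summand containing $P$. It is irreducible, since it has non-empty boundary.

Assume that $\partial X_0\neq P$. As $d_\mu(X)\neq0$, Theorem \ref{thm_basic}(3) shows that $X_0$, with its inherited sutures, is a balanced triple, and that
\[
d_s(X)=d_s(X_0)\cdot d(Z(1))\quad\text{for every slope } s,
\]
with $d(Z(1))\neq0$. Therefore $d_\mu(X_0)\neq0$ and $\delta(X_0)=0$. The first fact implies that the triple is taut, by Theorem \ref{thm_basic}(2) and Lemma \ref{lem_triple}. The second then contradicts Theorem \ref{thm_strict}.

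So $\partial X_0=P$. Thus $Y_0=X_0\cup N(K)$ is closed, contains $K$, and satisfies $M=Y_0\#Z$. Decompose $Z$ into primes and group its closed summands with $Y_0$. By the uniqueness of prime decompositions, this realizes \eqref{eq_sum} with $K\subset Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_taut}]
Theorem \ref{thm_basic} gives $d(M,\ga)\neq0$, and $M$ has no closed summand other than $S^3$. By Theorem \ref{thm_main}, an instanton Floer minimal knot therefore lies in a ball. Any knot $K$ in a ball can be viewed as a knot in $S^3$, and Theorem \ref{thm_basic} then gives
\[
d_\mu(X)=2\cdot d(M,\ga)\cdot\dim_\bC\KHI(K).
\]
The last factor equals $1$ precisely for the unknot \cite[Proposition 7.16]{KM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_link}]
Give $M=S^3\backslash N(L)$ two meridional sutures on each boundary torus. It is a connected sum of exteriors of non-split links. Each of these is taut, since it is irreducible and its $R_\pm$ consist of incompressible annuli. Meridians of $L$ generate $H_1(M)$, so $[K]=0\in H_1(M,\partial M;\bQ)$, and Corollary \ref{cor_taut} applies.
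\end{proof}

\end{document}
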